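\documentclass[11pt]{amsart}
\usepackage{geometry,amssymb,mathrsfs}
\newcommand{\scri}{\mathscr{I}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Sy}{\mathcal{S}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\eps}{\varepsilon}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\title[Einstein--Klein-Gordon--AdS in the full mass window]
{The Einstein--Klein-Gordon--AdS system in the full mass window:
well-posedness, completeness and blow-up at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove local well-posedness of the spherically symmetric Einstein--scalar
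field system with negative cosmological constant for all masses
$-9/4<m^2<-5/4$, all smooth self-interactions and all smooth nonlinear Robin
conditions at infinity. In terms of $\kappa=\sqrt{9/4+m^2}$ this is the full
range $0<\kappa<1$; the earlier theory required $\kappa<2/3$. For a
Klein-Gordon field with the Neumann condition we find a threshold inside the
new range. If $\kappa<3/4$, all data ending on a marginally trapped sphere
have a complete conformal infinity. For every $3/4<\kappa<1$, some such data
blow up at infinity in finite time.
\end{abstract}

\maketitle

\section{Introduction}

Consider, in $3+1$ dimensions, the system
\begin{equation}\label{ES}
R_{\mu\nu}=2\partial_\mu\psi\,\partial_\nu\psi+2V(\psi)g_{\mu\nu},
\qquad \Box_g\psi=V'(\psi),
\end{equation}
where $V$ is smooth and
\[
V(0)=-\tfrac32,\qquad V'(0)=0,\qquad V''(0)=\kappa^2-\tfrac94,\qquad 0<\kappa<1 .
\]
The anti-de Sitter (AdS) radius is $1$, and a factor $\sqrt{4\pi}$ has been
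absorbed in $\psi$. Put $\Delta=\frac32-\kappa$. The Einstein--Klein-Gordon
system is the case
\begin{equation}\label{KG}
2V=-3-\mu\psi^2,\qquad \mu=\Delta(3-\Delta).
\end{equation}
We work in spherical symmetry, with area radius $r=1/z$. Near the conformal
boundary $\scri=\{z=0\}$ one expects
\[
\psi\sim\alpha z^{\Delta}+\dots+\beta z^{3-\Delta},
\]
where the dots are nonlinear terms determined by $\alpha$. The interval
$0<\kappa<1$ is the open Breitenlohner--Freedman window \cite{BF}, in which
both branches are admissible and a boundary condition must be chosen. We
prescribe $\beta$ as a function of $\alpha$ and time. This includes the Neumann
and Robin conditions and those of designer gravity \cite{HH2}.

For the homogeneous Dirichlet condition $\alpha=0$, well-posedness is due to
Holzegel and Smulevici \cite{HS1}. Warnick \cite{W} treated the linear equation
in the whole window, and Enciso and Kamran \cite{EK} treated semilinear
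equations with prescribed boundary values on a fixed background. Holzegel and
Warnick \cite[Theorem 4.1]{HW} solved the coupled system \eqref{ES}, \eqref{KG}
with Neumann and Robin conditions for $0<\kappa<2/3$. Their \S6.1 outlines an
approach to larger $\kappa$, conditional on a well-posedness theorem for a cubic
wave equation. Their \S\S6.2--6.3 admit sufficiently decaying potentials and,
for $\kappa\ge1/2$, certain local nonlinear boundary conditions. The later
theorem of Dunn and Warnick \cite{DW}, in toroidal symmetry, also assumes
$\kappa<2/3$.

Theorem \ref{main} below holds for every $0<\kappa<1$, every $V$ as above and
every smooth boundary law. It gives geometric uniqueness for Robin and
nonlinear conditions, which in \cite{HW} is obtained only in the homogeneous
Dirichlet and Neumann cases. Theorem \ref{global} shows that the new range
contains a change in the large data dynamics of \eqref{KG}. For $\kappa<3/4$
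and any constant Robin parameter, black hole data have a complete $\scri$. For
$\kappa>3/4$ this fails already with the Neumann condition.

\medskip\noindent{\bf Remark.} The value $\kappa=3/4$ is known in the physics
literature. Logarithms appear there in the asymptotic expansions
\cite{HMTZ,AM}. Faulkner, Horowitz and Roberts \cite[\S7.1]{FHR} observed that
the quartic coefficient of the superpotential changes sign there, and studied
numerically the effect on the positivity of energy. Blow-up solutions obtained
from $O(4)$-invariant instantons go back to Hertog and Horowitz \cite{HH1}, who
fit a nonlinear boundary condition to the instanton. We prove that for
$\kappa>3/4$ an instanton exists which obeys the Neumann condition itself.

\medskip\noindent{\bf New ideas and comparison with \cite{HW}.}
From \cite{HW} we keep the double null gauge, the variable $z$, the regularity
of the data, and the plan of evolving a renormalized mass in one null direction
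and recovering the other equation afterwards. The differences are these.
\begin{enumerate}
\item The twisted derivative of \cite{W} is replaced by a \emph{nonlinear} one,
built from an approximate solution of a Hamilton--Jacobi equation. Such
equations are familiar from holographic renormalization \cite{dBVV}. One
function then renormalizes both the mass and the wave equation.
\item The boundary law is also absorbed in the twist. The twisted derivatives
are independent unknowns and satisfy a first order system with a homogeneous
boundary condition.
\item The twist creates unbounded coefficients. We control them by a smoothing
estimate in the spirit of Kato \cite{Kato}, with different weights for the
tangential and normal derivatives.
\item The time of existence depends only on the size of the data. We combine
this with a lower bound for the mass, based on the non-analytic superpotentials
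of \cite{FHR}, to prove completeness for large data. For earlier completeness
results see \cite{Daf} in the asymptotically flat case, and \cite{HS2,DW} for
small perturbations of AdS black holes.
\end{enumerate}

\medskip\noindent{\bf Overview.} Section \ref{sec:ren} derives the renormalized
system, Section \ref{sec:data} describes the data, and Section \ref{sec:main}
states the theorems. They are proved in Sections
\ref{sec:proof}--\ref{sec:blow}. Section \ref{sec:lin} contains the linear
estimate, and the appendix deals with the region away from $\scri$.

\section{The Renormalized System of Equations}\label{sec:ren}

For $g=-\Omega^2du\,dv+r^2g_{S^2}$, the system \eqref{ES} reduces to
(cf.\ \cite{HS1,HW})
\begin{gather}
\partial_u(r_u/\Omega^2)=-r\psi_u^2/\Omega^2,\qquad
\partial_v(r_v/\Omega^2)=-r\psi_v^2/\Omega^2,\label{ray}\\
(rr_u)_v=-\tfrac14\Omega^2(1-2r^2V),\label{req}\\
(\log\Omega)_{uv}=\frac{\Omega^2}{4r^2}+\frac{r_ur_v}{r^2}-\psi_u\psi_v,\label{oeq}\\
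r\psi_{uv}+r_u\psi_v+r_v\psi_u=-\tfrac14r\Omega^2V'.\label{weq}
\end{gather}
We work where $r_u<0<r_v$, and define
\begin{gather*}
N=-\frac{4z_uz_v}{z^2\Omega^2},\qquad B=3+\frac{2V-z^2}{N},\\
D_u=\frac{z}{z_u}\partial_u,\qquad D_v=\frac{z}{z_v}\partial_v,\qquad
p=D_u\psi,\qquad q=D_v\psi .
\end{gather*}

\begin{Lemma}\label{equiv}
Equations \eqref{ray}--\eqref{weq} are equivalent to
\begin{gather}
z_{uv}=z_uz_vB/z,\label{z}\\
D_u\log N=B+p^2,\qquad D_v\log N=B+q^2,\label{N}\\
D_vp=q+(2-B)p+V'/N,\qquad D_uq=p+(2-B)q+V'/N.\label{pq}
\end{gather}
\end{Lemma}
\begin{proof}
Substituting $r=1/z$ turns \eqref{req} into \eqref{z}. Since
$r_u/\Omega^2=N/(4z_v)$, equations \eqref{ray} read
\begin{equation}\label{mono}
D_u\log(N/|z_v|)=p^2,\qquad D_v\log(N/z_u)=q^2 .
\end{equation}
Given \eqref{z}, these are \eqref{N}, and \eqref{weq} is either of \eqref{pq}.
Finally \eqref{z} and \eqref{N} give
$\partial_u\log\Omega^2=\partial_u\log z_u-(2+p^2)z_u/z$. Differentiate in $v$
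and use \eqref{z}, \eqref{pq} and
$D_uB=(2V'p-2z^2)/N-(B-3)D_u\log N$. The result is
$2z_uz_vz^{-2}(1-z^2/N-pq)$, which is \eqref{oeq}.
\end{proof}

\subsection{Notation}
Let $t=\frac12(u+v)$, $\rho=\frac12(u-v)$ and
$\T_\delta=\{0\le v<u\le\delta\}$, so that $\scri=\{\rho=0\}$. When $z$ vanishes
on $\scri$ we put
\[
G(s)=2z_u(s,s),\qquad \tau(s)=\int_0^sG,\qquad y(s)=(s,\tau(s),\log G(s)).
\]
The metric $z^2g$ will induce $-d\tau^2+g_{S^2}$ on $\scri$, so $\tau$ is the
geometric time there. Inside $\T_\delta$, $y$ always means $y(v)$. We fix a
smooth function $F(y,\alpha)$ on $\R^3\times\R$, and the exponents
\[
\sigma=\tfrac12-\kappa=\Delta-1,\quad \eps=\tfrac14\min(\kappa,1-\kappa),\quad
\theta_1=\min(\tfrac12,1-\kappa)-\eps,\quad \theta_2=\tfrac12-\eps .
\]

\subsection{Nonlinear twisting}
\begin{Lemma}
There is a function $h=\frac\Delta2\psi^2+\sum_{j=3}^5h_j(\log z)\psi^j$, with
polynomials $h_j$, such that
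\[
E:=3+2Ve^{-2h}-h_\psi^2-2zh_z
\]
vanishes to sixth order at $\psi=0$.
\end{Lemma}
\begin{proof}
The coefficients of $1,\psi,\psi^2$ in $E$ vanish because
$V''(0)=\Delta^2-3\Delta$. The coefficient of $\psi^j$, $j\ge3$, is
$-2h_j'-(2j\Delta-6)h_j$ plus a polynomial in $h_3,\dots,h_{j-1}$. It vanishes
for exactly one polynomial $h_j$, if we require $h_j(0)=0$ when $j\Delta=3$.
\end{proof}
For \eqref{KG} one finds $h_3=h_5=0$ and
\begin{equation}\label{h4}
h_4=\frac{\kappa\Delta^2}{8\Delta-6}\quad(\kappa\ne\tfrac34),\qquad
h_4=\frac{27}{128}\log z\quad(\kappa=\tfrac34).
\end{equation}
Define the rescaled field $\phi$ and the renormalized mass $M$ by
\[
\psi=z^\Delta\phi,\qquad N=e^{2h}+n,\qquad n=z^2-2z^3M .
\]
For bounded $(\phi,y)$ and small $z$, the equation $\phi=A+z^{2\kappa}F(y,A)$
has a unique solution $A$ near $\phi$, smooth in $(\phi,z^{2\kappa},y)$. Put
$b=2\kappa z^{3-\Delta}F(y,A)$, regarded as a function of $(\psi,z,y)$.
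Differentiating at fixed $A$ gives
\begin{equation}\label{burg}
zb_z+(\Delta\psi+b)b_\psi=(3-\Delta)b .
\end{equation}
The twist and the twisted derivatives are
\[
\Theta=h_\psi+b,\qquad P=\frac{z_u}{z^2}(p-\Theta),\qquad
Q=\frac{z_v}{z^2}(q-\Theta).
\]
We write $U=(P,Q)$, $X=P+Q$ and $Y=P-Q$.

\subsection{The renormalized problem}
By \eqref{z}, $D_v\log(z_u/z^2)=B-2$. Also, \eqref{N} and the definition of $E$
give
\[
-2z^3D_vM=e^{2h}\big[(q-h_\psi)^2+E\big]+nq^2 ,
\]
and the same with $(v,q)$ replaced by $(u,p)$. Hence \eqref{z}--\eqref{pq} and
the definitions of $p,q$ become
\begin{gather}
z_{uv}=z_uz_vS,\label{R1}\\
P_v=z_u\Big(k-\frac\sigma z\Big)Q+z_uz_vR+z_uR_1\cdot y',\qquad
Q_u=z_v\Big(k-\frac\sigma z\Big)P+z_uz_vR,\label{R2}\\
\phi_v=z^{-\sigma}Q+z_vc_2,\qquad
M_v=-\frac{N}{2z_v}Q^2+c_1Q+z_vc_0,\label{R3}\\
\phi_u=z^{-\sigma}P+z_uc_2,\qquad
M_u=-\frac{N}{2z_u}P^2+c_1P+z_uc_0.\label{R4}
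\end{gather}
The coefficients are the following functions of $(z,\phi,M,y)$:
\begin{gather*}
S=B/z,\qquad k=(\Delta-\Theta_\psi)/z,\qquad R_1=-z^{-2}b_y,\\
z^3R=(3-B-\Theta_\psi)\Theta+V'/N-z\Theta_z,\qquad
c_2=z^{-1-\Delta}(\Theta-\Delta\psi),\\
c_1=-z^{-2}(e^{2h}b+n\Theta),\qquad
c_0=-\tfrac12z^{-4}\big(e^{2h}(b^2+E)+n\Theta^2\big).
\end{gather*}
Write $c\in\Sy^s$ if, for $(\phi,M,y)$ in any bounded set and $z$ small, $c$ and
all its derivatives with respect to $z\partial_z,\partial_\phi,\partial_M,
\partial_y$ are $O(z^s)$. Write $\Sy^{s-}=\bigcap_{s'<s}\Sy^{s'}$.

\begin{Lemma}\label{symb}
We have $N-1\in\Sy^{1+\eps}$, $S\in\Sy^\eps$,
$k\in\Sy^{\eps-\theta_1-\theta_2}$,
\[
R,\ R_1,\ c_1,\ z^{-\sigma}\in\Sy^{\eps-1/2},\qquad c_0,\ c_2\in\Sy^{\eps-1}.
\]
\end{Lemma}
\begin{proof}
By construction $h\in\Sy^{2\Delta}$, $h_\psi-\Delta\psi\in\Sy^{2\Delta-}$,
$h_{\psi\psi}-\Delta\in\Sy^{\Delta-}$, $E\in\Sy^{6\Delta-}$,
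$E_\psi\in\Sy^{5\Delta-}$, $b\in\Sy^{3-\Delta}$ and $b_\psi\in\Sy^{2\kappa}$.
Thus $N-1$ and $B=(3N+2V-z^2)/N$ have order $\min(2\Delta,2)$. Using
\eqref{burg} we compute
\[
z^3R=\tfrac12E_\psi+\frac{z^2h_\psi}{N}-\frac{n(V'-2Vh_\psi)}{Ne^{2h}}-Bb
-(h_\psi-\Delta\psi)b_\psi-(h_{\psi\psi}-\Delta)b .
\]
Up to an arbitrarily small loss, the orders are therefore
\begin{gather*}
R:\ \min(5\Delta-3,\Delta-1,0),\qquad k,c_2:\ \min(\Delta-1,2\kappa-1),\\
R_1,c_1:\ \kappa-\tfrac12,\qquad c_0:\ \min(2\kappa-1,6\Delta-4,2\Delta-2).
\end{gather*}
Each exceeds the order claimed, since $\Delta\ge\frac12+4\eps$,
$\kappa\ge4\eps$ and $\theta_1+\theta_2=\min(1,\Delta)-2\eps$.
\end{proof}

The energy norm on $\T_\delta$ is
\[
\|U\|_\E=\sup_v\|P(\cdot,v)\|_{L^2}+\sup_u\|Q(u,\cdot)\|_{L^2}
+\|\rho^{-\theta_1}X\|_{L^2(\T_\delta)}+\|\rho^{-\theta_2}Y\|_{L^2(\T_\delta)} .
\]

\begin{Definition}\label{weak}
A \emph{weak solution} on $\T_\delta$ is a continuous triple $(z,\psi,N)$ with
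$N>0$ which solves \eqref{z}--\eqref{pq} in distributions and satisfies:
\begin{itemize}
\item $z\in C^1(\overline{\T_\delta})$, $z|_\scri=0$, and $z_u>0>z_v$ on
$\overline{\T_\delta}$;
\item $z_{uu}$, $z_{uv}$, $\phi$, $M$, $\rho^{1/2}P$ are bounded, and
$\|U\|_\E<\infty$.
\end{itemize}
Here $b$ is cut off away from $\scri$; the choice of cut-off does not matter.
\end{Definition}
The computations above are valid at this regularity, so a weak solution solves
\eqref{ray}--\eqref{weq} in distributions. By \eqref{R3}, \eqref{R4} and Lemma
\ref{symb}, $\phi$ extends continuously to $\scri$. We call its boundary value
$\alpha$.

\section{Initial and boundary data}\label{sec:data}

\subsection{Initial data}
\begin{Definition}
An \emph{initial data set} on $\{v=0,\ 0<u\le u_1\}$ consists of
$\bar z\in C^{1,1}[0,u_1]$ with $\bar z(0)=0$ and $\bar z'>0$, a locally
Lipschitz function $\bar\psi$, and $M_0\in\R$. We require that
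$\bar\phi=\bar z^{-\Delta}\bar\psi$ is bounded and that
\[
\bar P_0:=\bar z^{-1}\big(\bar\psi'-h_\psi\bar z'/\bar z\big)
\quad\text{satisfies}\quad \bar P_0\in L^2,\quad u^{1/2}\bar P_0\in L^\infty .
\]
\end{Definition}
The $u$-equation for $M$ is then a linear ODE with integrable coefficients. Its
solution with $\bar M(0)=M_0$ defines $\bar N$. The \emph{size} of the data is
\[
|\log\bar z'(0)|+\|\bar z''\|_\infty+\|\bar\phi\|_\infty+\|\bar M\|_\infty
+\|\bar P_0\|_{L^2}+\|u^{1/2}\bar P_0\|_\infty .
\]
The initial value of $P$ is
$\bar P=\bar P_0-\bar z'\bar z^{-2}b=\bar P_0+O(u^{\kappa-1/2})$. No
compatibility condition at the corner is needed.

\subsection{Boundary Conditions}
The boundary condition is
\begin{equation}\label{bc}
\beta=F(y,\alpha),\qquad
\beta:=\frac1{2\kappa}\lim_{z\to0}z^{\Delta-3}\Big(\frac{p+q}2-h_\psi\Big).
\end{equation}
The Neumann condition is $F=0$ and the Robin condition is $F=c\alpha$. For weak
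solutions the limit is understood as follows.

A vector field $J\in L^1$ with
$\operatorname{div}J=\partial_uJ^u+\partial_vJ^v\in L^1$ has \emph{no flux} if
$\iint(J\cdot\nabla\zeta+\zeta\operatorname{div}J)=0$ for all Lipschitz $\zeta$
vanishing near the two null sides of $\T_\delta$. Testing with
$\zeta\,(1-\rho/\eta)_+$ shows that this is equivalent to
\begin{equation}\label{flux}
\frac1\eta\iint_{\rho<\eta}\zeta\,(J^u-J^v)\to0\quad\text{as }\eta\to0 .
\end{equation}
The property is preserved by multiplication with Lipschitz functions, by
bi-Lipschitz changes of coordinates, and by $L^1$ limits of
$(J,\operatorname{div}J)$. Now $z^{\Delta-3}b\to2\kappa F$ and
\[
z^{\Delta-3}\big(\tfrac12(p+q)-\Theta\big)=z^\sigma\big(Y/G(t)+O(\rho|U|)\big).
\]
So we say that a weak solution satisfies \eqref{bc} if
$z^\sigma(Q\partial_u+P\partial_v)$ has no flux. Since $z/\rho$ is Lipschitz and
positive, $z^\sigma$ may be replaced by $\rho^\sigma$.

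\begin{Remark}
For \eqref{KG}, $z^{-2}(h_\psi-\Delta\psi)\in L^2$, and the free data of
\cite{HW} are initial data in our sense for all $0<\kappa<1$. If $\kappa<3/4$
then $z^{\Delta-3}(h_\psi-\Delta\psi)\to0$. The coordinate dependent condition
of \cite[\S3.2]{HW}, with Robin coefficient $\beta_0(t)$ and source $\gamma(t)$,
is then \eqref{bc} with $2\kappa F=G^{\Delta-3}(\gamma-2\beta_0G^\Delta\alpha)$.
This is why $F$ is allowed to depend on $t$ and $G$.
\end{Remark}

\section{The Main Theorems}\label{sec:main}

\begin{Theorem}\label{main}
Fix $0<\kappa<1$, $V$ and $F$. For every $K$ there is $\delta_0>0$ such that each
initial data set of size at most $K$ is attained by a weak solution on
$\T_\delta$, $\delta=\min(\delta_0,u_1)$, satisfying \eqref{bc}. For fixed
$\bar z$, it depends Lipschitz continuously on $(\bar\phi,\bar M,\bar P)$ in the
norms of \S\ref{spaces}. Any two weak solutions with the same data which satisfy
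\eqref{bc} agree on their common domain.
\end{Theorem}

\noindent{\bf Geometric Uniqueness.} Suppose that $F$ depends only on
$(\tau,\alpha)$. Let $(u,v)\mapsto(\chi(u),\chi(v))$ with $\chi\in C^{1,1}$,
$\chi(0)=0$, $\chi'>0$. Then $\tau,\phi,M$ are unchanged, and $X,Y$ are divided
by $\chi'(t)$ up to errors $O(\rho|U|)$. Hence Definition \ref{weak} and
\eqref{bc} are invariant, and every solution can be put in the gauge
$\bar z=u/2$. The union $\{0\le v<u<u_*\}$ of all triangles on which the solution
exists is therefore determined, up to isometry, by $M_0$ and by $\bar\psi$ as a
function of $r$. We call it the \emph{maximal exterior development}. Its
boundary $\scri$ has length $\tau_*=\lim_{u\to u_*}\tau(u)$, and is
\emph{complete} if $\tau_*=\infty$.

By \emph{black hole data} we mean initial data with $\bar N>0$ on $(0,u_1)$ and
$\bar N(u_1)=0$. The ray then ends on a marginally trapped sphere.

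\begin{Theorem}\label{global}
Let $V$ be the Klein-Gordon potential \eqref{KG}.
\begin{enumerate}
\item[(i)] Let $0<\kappa<3/4$ and $F=c\alpha$ with any $c\in\R$. For all black
hole data, $\scri$ is complete and $\alpha$ is uniformly bounded.
\item[(ii)] Let $3/4<\kappa<1$ and $F=0$. There are black hole data, with
$M_0=0$, for which $\tau_*=\pi/2$ and
$\alpha=\alpha_0(\cos\tau)^{-\Delta}$ with $\alpha_0>0$.
\end{enumerate}
\end{Theorem}

\begin{Remark}
Theorem \ref{main} covers $\kappa=3/4$, but we do not know which alternative of
Theorem \ref{global} holds there. We do not treat $\kappa=0$, inhomogeneous
Dirichlet conditions, or the propagation of higher regularity.
\end{Remark}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

\subsection{The function spaces}\label{spaces}
Let $\delta\le1$. For a source $f=(f_1,f_2)$ put $f_\pm=f_1\pm f_2$. We use the
norms
\begin{align*}
\|z\|_Z&=\|z_{uu}\|_\infty+\|z_{uv}\|_\infty,\qquad
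\|c\|_*=\|c\|_\infty+\|\rho c_u\|_\infty,\\
\|U\|_\X&=\|U\|_\E+\|\rho^{1/2}P\|_\infty+\|\rho^{3/2}Q_u\|_\infty,\\
\|f\|_\F&=\|\rho^{\theta_1}f_+\|_{L^2}+\|\rho^{\theta_2}f_-\|_{L^2},\\
\|f\|_\Y&=\|f\|_\F+\Big\|\rho^{1/2}\int_0^v|f_1|\,dv'\Big\|_\infty
+\|\rho^{3/2}f_2\|_\infty,
\end{align*}
and $\|\bar P\|=\|\bar P\|_{L^2}+\|u^{1/2}\bar P\|_\infty$. Note that
$\|\cdot\|_*$ is an algebra norm. The linear model for \eqref{R2} is
\begin{equation}\label{model}
\begin{gathered}
P_v=-\frac\sigma{2\rho}Q+f_1,\qquad Q_u=\frac\sigma{2\rho}P+f_2,\\
P|_{v=0}=\bar P,\qquad \rho^\sigma(Q\partial_u+P\partial_v)\text{ has no flux}.
\end{gathered}
\end{equation}
Proposition \ref{lin} solves it uniquely, with
$\|U\|_\E\le C(\|\bar P\|_{L^2}+\|f\|_\F)$. Integrate the first equation in $v$,
use $\int_0^v|Q|\rho^{-1}dv'\le C\rho^{-1/2}\|U\|_\E$, and insert the result in
the second. This gives
\begin{equation}\label{linest}
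\|U\|_\X\le C_0(\|\bar P\|+\|f\|_\Y),\qquad C_0=C_0(\kappa)\ge1 .
\end{equation}
Differentiation under the integral and the Cauchy--Schwarz inequality also give,
with $C_1=C_1(\kappa)$,
\begin{equation}\label{int}
\begin{gathered}
\Big\|\int_0^v\rho^{\eps-1}c\,dv'\Big\|_*\le C_1\delta^\eps\|c\|_*,\qquad
\Big\|\int_0^v\rho^{\eps-1/2}cQ\,dv'\Big\|_*\le C_1\delta^\eps\|c\|_*\|U\|_\X,\\
\Big\|\int_0^vc\,Q\widetilde Q\,dv'\Big\|_*
\le C_1\|c\|_*\|U\|_\X\|\widetilde U\|_\X .
\end{gathered}
\end{equation}
For instance, the $u$-derivative of the last integral is controlled by
$\int_0^v(\rho^{-1}|Q\widetilde Q|+\rho^{-3/2}|Q|+\rho^{-3/2}|\widetilde Q|)\,dv'
=O(\rho^{-1})$.

Let the data have size at most $K$. For $\delta$ small in terms of $K$ we have
$\|\bar P\|\le K+1$ and, by \eqref{R4}, $\|\bar\phi\|_*,\|\bar M\|_*\le K'$,
where $K'\ge K$ depends only on $K$. Set
\[
K_1=C_0(K+2),\qquad K_2=K'+C_1e^KK_1^2+1 .
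\]
Let $\mathcal B$ consist of all $(z,U,\phi,M)$ with
$z\in C^1(\overline{\T_\delta})$, $z|_\scri=0$, $z|_{v=0}=\bar z$, with $\phi,M$
continuous on $\T_\delta$, and with
\[
\|z\|_Z\le K+1,\qquad \|U\|_\X\le K_1,\qquad \|\phi\|_*,\|M\|_*\le K_2 .
\]
It is complete for the distance $d$ given by the sum of the four norms.

\subsection{The contraction map}
Put $L=\log(z/\rho)$. Equations \eqref{R2} take the form \eqref{model} with
\begin{equation}\label{source}
\begin{aligned}
f_1&=z_ukQ-\sigma L_uQ+z_uz_vR+z_uR_1\cdot y',\\
f_2&=-z_ukP+(z_tk-\sigma L_v)P+z_uz_vR .
\end{aligned}
\end{equation}
Define $\Phi(z,U,\phi,M)=(\hat z,\hat U,\hat\phi,\hat M)$ as follows. Let
$\hat U$ solve \eqref{model} with source \eqref{source}, and let
\begin{align*}
\hat z&=\bar z(u)-\bar z(v)+\int_v^u\!\!\int_0^vz_uz_vS\,dv'du',\\
\hat\phi&=\bar\phi(u)+\int_0^v\big(z^{-\sigma}\hat Q+z_vc_2\big)dv',\\
\hat M&=\bar M(u)+\int_0^v\Big(-\frac N{2z_v}\hat Q^2+c_1\hat Q+z_vc_0\Big)dv' .
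\end{align*}

\begin{Proposition}\label{contr}
For $\delta\le\delta_0(K)$, $\Phi$ maps $\mathcal B$ to itself and is a
contraction.
\end{Proposition}

\subsection{Properties of $\mathcal B$}
We write $c\preceq\Lambda$ in a given norm if, on $\mathcal B$, the quantity $c$
is bounded by $C_K\Lambda$ and is Lipschitz with respect to $d$ with constant
$C_K\Lambda$. We take $\delta$ small in terms of $K$ throughout.

\begin{Lemma}\label{ball}
In $L^\infty$ we have $L_u,L_v,z_t/\rho,y'\preceq1$. In $\|\cdot\|_*$,
\[
z_u-\bar z'(0),\quad z_v+\bar z'(0),\quad \frac z{2\rho}-\bar z'(0)\ \preceq\ \delta,
\]
and $\rho^{-s}c(z,\phi,M,y)\preceq1$ for each $c\in\Sy^s$.
\end{Lemma}
\begin{proof}
The function $z_u$ is Lipschitz in both variables, with constant controlled by
$\|z\|_Z$, and equals $\bar z'(0)$ at the origin. Since $z$ and $z_t$ vanish on
$\scri$,
\[
\frac z{2\rho}=\int_0^1z_u(v+2s\rho,v)\,ds,\qquad
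z_t=\int_v^u(z_{uu}+z_{uv})\,du' .
\]
These expressions and $G$ are linear in $z$, which gives all claims but the last.
For the last, $\rho^{-s}c$ is a function of $\rho$ and of $(z/\rho,\phi,M,y)$
whose derivatives with respect to $\rho\partial_\rho$ and the other variables
are bounded. Apply the chain rule and the mean value theorem.
\end{proof}

\subsection{Map to the ball and contraction property}
\begin{proof}[Proof of Proposition \ref{contr}]
\emph{The radius.} By Lemmas \ref{symb} and \ref{ball},
$\rho^{-\eps}z_uz_vS\preceq1$ in $\|\cdot\|_*$. Hence in $L^\infty$
\[
\hat z_{uv}=z_uz_vS\preceq\delta^\eps,\qquad
\hat z_{uu}-\bar z''=\int_0^v\partial_u(z_uz_vS)\,dv'\preceq\delta^\eps .
\]

\emph{The twisted derivatives.} The first terms in \eqref{source} contribute
$-z_ukY$ to $f_+$ and $z_ukX$ to $f_-$. Since
$\rho^{\theta_1+\theta_2}z_uk\preceq\delta^\eps$ in $L^\infty$, the weights match:
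\[
\rho^{\theta_1}z_ukY=(\rho^{\theta_1+\theta_2}z_uk)\rho^{-\theta_2}Y,\qquad
\rho^{\theta_2}z_ukX=(\rho^{\theta_1+\theta_2}z_uk)\rho^{-\theta_1}X
\]
are $\preceq\delta^\eps$ in $L^2$. The other terms are bounded multiples of $P$,
$Q$ or $\rho^{\eps-1/2}$, and are $\preceq\delta^{1/2}$ in $L^2$. Moreover
\[
|f_1|\le C_K(\rho^{\eps-1}|Q|+\rho^{\eps-1/2}),\qquad |f_2|\le C_K\rho^{\eps-3/2},
\]
with corresponding bounds for differences. Thus $f\preceq\delta^\eps$ in $\Y$. By
\eqref{linest}, $\|\hat U\|_\X\le K_1$, and $\hat U$ has Lipschitz constant
$C_K\delta^\eps$.

\emph{The field and the mass.} By \eqref{int}, $\hat\phi-\bar\phi$ and the last
two terms of $\hat M$ are $\preceq\delta^\eps$ in $\|\cdot\|_*$. In the
quadratic term, $N/(2z_v)+1/(2\bar z'(0))\preceq\delta$. That term is therefore
bounded by $C_1e^KK_1^2$. It has Lipschitz constant $C_K\delta^\eps$, because
$\hat U$ does. Now choose $\delta_0$ small.
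\end{proof}
The data enter $\Phi$ additively, so the fixed point depends on
$(\bar\phi,\bar M,\bar P)$ as claimed in Theorem \ref{main}.

\subsection{Propagating the constraints}
The fixed point solves \eqref{R1}--\eqref{R3} and has $N>0$. It remains to prove
\eqref{R4}. Define $p=\Theta+z^2P/z_u$ and $q=\Theta+z^2Q/z_v$, and set
\[
e_1=D_u\psi-p,\qquad e_2=D_u\log N-B-p^2 .
\]
Both vanish on $v=0$. As in \eqref{int}, equations \eqref{R3} can be
differentiated in $u$, so $e_1,e_2$ are locally absolutely continuous in $v$ for
almost every $u$.

Equations \eqref{R3} say that $D_v\psi=q$ and $D_v\log N=B+q^2$. Equations
\eqref{R2} then give \eqref{pq}, with an extra term $\Theta_\psi e_1$ on the
right of the second equation. By \eqref{z}, $[D_v,D_u]=(1-B)(D_u-D_v)$. Therefore
\[
D_ve_1=D_uq+(1-B)(p+e_1-q)-D_vp=(1-B+\Theta_\psi)e_1 ,
\]
and $e_1=0$. Next we have
\begin{align*}
D_uB-D_vB&=2V'(p-q)/N+(3-B)(p^2-q^2+e_2),\\
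D_uq^2-D_vp^2&=2V'(q-p)/N-(4-2B)(p^2-q^2).
\end{align*}
Adding these to the commutator term $(1-B)(p^2-q^2+e_2)$ yields
$D_ve_2=(4-2B)e_2$. So $e_2=0$, and the fixed point is a weak solution.

\subsection{Uniqueness}
For any weak solution, \eqref{R2} and \eqref{R4} show that the norms defining
$\mathcal B$ are finite near $\scri$. Given two solutions satisfying \eqref{bc},
choose $K$ larger than these norms. On each small triangle
$\{v_0\le v<u\le v_0+\delta'\}$, each solution then lies in the ball attached to
its own data on $v=v_0$. It is the fixed point there, by the uniqueness in
Proposition \ref{lin}. The number $\delta'>0$ can be taken independent of $v_0$.

If the data on $v=0$ agree, the solutions thus agree on $\T_{\delta'}$. Suppose
they agree on $\T_{u_0}$, and take $v_0\in(u_0-\delta'/2,u_0)$. By Lemma
\ref{inner} they agree on $[u_0,u_0+\eta]\times[0,v_0]$ for some $\eta>0$. They
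then have the same data on $v=v_0$ slightly beyond $u_0$, and so agree on a
larger triangle. A continuity argument finishes the proof of Theorem
\ref{main}. \qed

\section{Completeness of infinity: Proof of Theorem \ref{global}(i)}

In this section $V$ is given by \eqref{KG}, $\kappa<3/4$ and $F=c\alpha$. We
consider the maximal exterior development of black hole data.

\subsection{Bounds for the mass}
\begin{Lemma}\label{cons}
There is a constant $\mathfrak m$ such that $M+\kappa c\phi^2\to\mathfrak m$ at
$\scri$ along almost every ingoing ray and almost every outgoing ray.
\end{Lemma}
\begin{proof}
We argue locally near $\scri$. Here $b=2\kappa z^{3-\Delta}\tilde c\phi$ with
$\tilde c=c/(1+cz^{2\kappa})$, so
$c_1=-2\kappa z^{-\sigma}\tilde c\phi+O(z^\Delta)$. Let
$\mathcal M=M+\kappa\tilde c\phi^2$. Adding \eqref{R3} and \eqref{R4} gives
\[
\partial_t\mathcal M=-\frac{P^2-Q^2}{G(t)}
+O\big(\rho|U|^2+\rho^\Delta|U|+\rho^\eps\big).
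\]
By Proposition \ref{lin}, $Q^2\partial_u+P^2\partial_v$ has no flux. Since $G$ is
Lipschitz and $\Delta>1/2$, \eqref{flux} implies
$\eta^{-1}\iint_{\rho<\eta}\zeta'(t)\mathcal M\to0$ for all test functions
$\zeta(t)$. The bounded function $\mathcal M$ has a limit along each null ray,
by \eqref{R3} and \eqref{R4}. By dominated convergence, the limits along either
family equal the weak limit of the averages of $\mathcal M$ over $\rho<\eta$.
This weak limit is constant.
\end{proof}

\begin{Lemma}\label{barrier}
Let $\gamma=3/\Delta\in(2,4)$. For some $s>0$ there is a positive $C^1$ function
$W(\psi)=1+\Delta\psi^2-s|\psi|^\gamma+o(|\psi|^\gamma)$ such that
\[
\mathcal J:=3W+2V-\frac{W'^2}{4W}\ge0\quad\text{on }\R .
\]
The quantity $M_W=\frac12z^{-3}(W+z^2-N)$ is bounded below on the development.
\end{Lemma}
\begin{proof}
Choose $\gamma<\gamma'<2\gamma-2$, and a compactly supported $\chi\in C^1$ equal
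to $|\psi|^\gamma+|\psi|^{\gamma'}$ near $0$. Let $W=1+\Delta\psi^2-s\chi$. For
$s=0$ we get $\mathcal J_0=\Delta^3\psi^4/(1+\Delta\psi^2)$. Near $\psi=0$,
uniformly in $s\in[0,1]$,
\[
\mathcal J-\mathcal J_0
=s\big[(\Delta\gamma'-3)|\psi|^{\gamma'}+O(|\psi|^{2\gamma-2})\big].
\]
This is nonnegative on a neighbourhood of $0$ independent of $s$. On the rest of
the support of $\chi$, $\mathcal J_0$ has a positive lower bound. So a small $s$
works.

By \eqref{N}, $-2z^3D_vM_W=Nq^2-W'q+3W+2V$. Where $M_W\le0$ we have $N\ge W$, so
the right side is at least $\mathcal J\ge0$. As $z_v<0$, this means
$\partial_vM_W\ge0$ there. Hence $M_W\ge\min(0,\inf_{v=0}M_W)$. Finally,
$e^{2h}=1+\Delta\psi^2+O(\psi^4)$ and $4\Delta>3$, so
\begin{equation}\label{MW}
M_W=M-\tfrac s2|\phi|^\gamma+o(1)\quad\text{as }z\to0,
\end{equation}
uniformly for bounded $\phi$. In particular $M_W$ is bounded on the data.
\end{proof}

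Lemmas \ref{cons} and \ref{barrier} give
$\frac s2|\alpha|^\gamma+\kappa c\alpha^2\le C$. Since $\gamma>2$, $\alpha$ is
uniformly bounded.

\begin{Lemma}\label{near}
There are $z_0,C>0$ such that, in the region $z\le z_0$ and along all null rays
in it,
\[
|\phi|+|M|\le C,\qquad \tfrac12\le N\le2,\qquad
\int\frac{P^2}{z_u}\,du+\int\frac{Q^2}{|z_v|}\,dv\le C .
\]
\end{Lemma}
\begin{proof}
Let $K_0$ bound $|\alpha|$, $|\mathfrak m-\kappa c\alpha^2|$ and $-M_W$. Take a
ray as in Lemma \ref{cons}, parametrized by $z$, and let $\Pi$ be $P/z_u$ or
$Q/z_v$. Assume $|\phi|,|M|\le K_0+1$ on $(0,z]$, where $z\le z_0(K_0)$ is small.
Then $N\in[\frac12,2]$ and
\[
\frac{dM}{dz}=-\frac N2\Pi^2+c_1\Pi+c_0\le-\frac18\Pi^2+Cz^{\eps-1},\qquad
\frac{d\phi}{dz}=z^{-\sigma}\Pi+c_2 .
\]
By \eqref{MW}, $M\ge-K_0-\frac12$. Hence $\int\Pi^2dz\le16K_0+8$,
$M\le K_0+Cz^\eps$ and $|\phi-\alpha|\le Cz^\eps$. This improves the assumption,
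which therefore holds up to $z_0$. The remaining rays are covered by continuity
and Fatou's lemma.
\end{proof}

\subsection{Extending the solution}
Suppose that $\tau_*<\infty$. We extend the solution beyond $u_*$, which is a
contradiction. By \eqref{mono}, and since $N\to1$ at $\scri$,
\begin{equation}\label{GG}
z_u/N\le G(u)/2,\qquad |z_v|/N\le G(v)/2 .
\end{equation}
Thus $\bar z'/\bar N$ is integrable up to $u_*$. As $\bar N$ is Lipschitz near
$u_1$ and vanishes there, $u_*<u_1$. Choose $v_1$ with $\tau_*-\tau(v_1)<z_0$.
Integrating \eqref{GG} from $\scri$ with $N\le2$ gives
\begin{equation}\label{zsmall}
z(u,v)\le\tau(u)-\tau(v)<z_0\qquad(v\ge v_1).
\end{equation}

\emph{Step 1: away from $\scri$.} Fix $v_1\le v_2<u_2<u_*$ and work in
$[u_2,u_*)\times[0,v_2]$. Constants in this step may depend on $u_2,v_2$. By
monotonicity, $r$ lies between two positive constants. Since $r_v>0$,
integrating \eqref{req} in $u$ gives
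\[
r_v\le C,\qquad \sup_v\int\big(\Omega^2(1+\psi^2)+|r_{uv}|\big)\,du\le C .
\]
Equation \eqref{weq} reads $(r\psi)_{uv}=(r_{uv}+\frac14\mu r\Omega^2)\psi$, so
Gronwall's inequality in $v$ bounds $\psi$. Then $|B|\le C(1+1/N)$, and
\eqref{GG} bounds $\partial_v\log z_u=z_vB/z$. So $z_u$ is comparable to $1$.

The ratio $z_u/N$ is monotone in $v$, and $N$ is comparable to $1$ on $v=0$ and
on $v=v_2$. Hence $N$ is comparable to $1$ throughout, and so is $|z_v|$, by
\eqref{z}. Now $r_{uv}$ and $(r\psi)_{uv}$ are bounded. This bounds $\psi_u$,
$N_u$ and the $L^2$ norm of $\psi_v$. It also bounds $z_{uu}$, since
$\partial_v\partial_u\log z_u=\partial_u(z_vB/z)$. The solution therefore extends
to $u=u_*$. By Lemma \ref{inner} it extends to $u\le u_*+\eta$, $v\le v_2$, for
some $\eta=\eta(v_2)>0$.

\emph{Step 2: uniform size of the data on $v=v_2$.} Decrease $\eta$ so that
$\eta\le\eta(v_1)$, and so that $z<z_0$ and the bounds of Lemma \ref{near}
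persist, up to a factor $2$, for $v_1\le v\le v_2$. Constants are now independent
of $v_2$. On $v=v_1$ the quantity $z^{1/2}P/z_u$ is bounded, by Step 1 with
$v_2=v_1$. Along outgoing rays with $v\ge v_1$, $z_u$ varies by a bounded factor,
by \eqref{R1}. Integrating \eqref{R2} from $v_1$ gives, with $\Pi=Q/z_v$,
\[
\Big|\frac P{z_u}\Big|(u,v_2)\le Cz(u,v_1)^{-1/2}
+C\int_{z(u,v_2)}^{z(u,v_1)}\Big(\frac{|\Pi|}z+z^{-1/2}\Big)dz
\le Cz(u,v_2)^{-1/2}.
\]
So in the gauge $\bar z=u/2$, the data on $\{v=v_2,\ v_2<u\le u_*+\eta\}$ have
size at most some $K$ independent of $v_2$.

\emph{Step 3: gluing.} In that gauge the data interval has length
$2z(u_*+\eta,v_2)$. By \eqref{zsmall}, this is less than $\delta_0(K)$ if $v_2$
is close to $u_*$ and $\eta$ is small. Theorem \ref{main} gives a solution on the
whole triangle over this interval, which agrees with the given one for $u<u_*$.
It matches the solution of Step 1 along $v=v_2$, where $z_v$ is determined by
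\eqref{z}. We obtain a weak solution on $\T_{u_*+\eta}$. \qed

\section{Blow-up at infinity: Proof of Theorem \ref{global}(ii)}\label{sec:blow}

Now $V$ is given by \eqref{KG} and $\frac12<\Delta<\frac34$. By \eqref{h4}, $h$
is independent of $z$. We look for a solution of the form
\begin{equation}\label{ansatz}
g=dx^2+a(x)^2(-dt^2+\cosh^2t\;g_{S^2}),\qquad \psi=\psi(x).
\end{equation}
With $Z=1/a$ and $H=a'/a>0$, the system \eqref{ES} reduces to
\begin{equation}\label{ode}
\psi''=-3H\psi'-\mu\psi,\qquad Z'=-HZ,\qquad
H^2=1+Z^2+\tfrac13(\psi'^2+\mu\psi^2).
\end{equation}
These imply $H'=-\psi'^2-Z^2$.

\subsection{The coefficient $\beta$}
Regard \eqref{ode} as an autonomous system for $(\psi,\psi',Z)$, allowing $Z=0$.
Since $(\psi'^2+\mu\psi^2)'=-6H\psi'^2$ and $H\ge1$, all orbits tend to the
origin. The eigenvalues there are $-\Delta$, $\Delta-3$ and $-1$. Let
$\zeta=\exp(-\int H\,dx)$, normalized to $1$ at the initial point. Then
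$\psi,\psi'=O(\zeta^\Delta)$ and $Z=O(\zeta)$, locally uniformly in the initial
point. Put $D=\zeta\partial_\zeta$, $\mathsf p=D\psi=-\psi'/H$ and
$\xi=\mathsf p-h_\psi$. We have
\begin{equation}\label{fried}
H^2(3-\mathsf p^2)=3Z^2-2V,\qquad e^{2h}(3-h_\psi^2)=-2V+O(\psi^6).
\end{equation}
From \eqref{ode}, and from $E_\psi=O(\psi^5)$,
\[
D\mathsf p=(3-\mathsf p^2)\Big(\mathsf p-\frac{V'}{2V}\Big)+O(\zeta^{2+\Delta}),
\qquad
h_\psi h_{\psi\psi}=(3-h_\psi^2)\Big(h_\psi-\frac{V'}{2V}\Big)+O(\psi^5).
\]
As $5\Delta>2+\Delta$, subtraction gives
\begin{equation}\label{xi}
D\xi=\big(3-\Delta+O(\zeta^{2\Delta})\big)\xi+O(\zeta^{2+\Delta}).
\end{equation}
Since $2\Delta>1$, the limit $\mathfrak b=\lim\zeta^{\Delta-3}\xi$ exists and is
continuous in the initial point. Its sign is constant along orbits. If
$\mathfrak b=0$, then $\xi=O(\zeta^{2+\Delta})$.

The region $\{\psi>0,\ -\Delta\psi\le\psi'\le0\}$ is forward invariant. This
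follows from $(\zeta^{-3}\psi')'=-\mu\zeta^{-3}\psi$ and
\[
(\psi'+\Delta\psi)'=-(3H-\Delta)(\psi'+\Delta\psi)+3\Delta(H-1)\psi .
\]
In it $\psi$ decreases strictly and $\zeta^{-\Delta}\psi$ increases. Set
$\nu=\Delta^3/(3-4\Delta)$ and $\psi_*=\Delta/\sqrt{3\nu}$. The positivity of
$\nu$ is where $\kappa>3/4$ enters.

\begin{Lemma}\label{flat}
If $Z=0$, $\psi=2\psi_*$ and $-2\Delta\psi_*\le\psi'\le0$ initially, then
$\mathfrak b>0$.
\end{Lemma}
\begin{proof}
Use $\psi$ as the variable. Then $dH^2/d\psi=\mathsf f(\psi,H^2)$, where
$\mathsf f(\psi,w)=2\sqrt{w(3w+2V)}$. Let $W=1+\Delta\psi^2-\nu\psi^4$, so that
$e^{2h}=W+O(\psi^6)$ by \eqref{h4}. On $(0,\psi_*]$ we have $W'>0$,
$3W+2V=\Delta^2\psi^2-3\nu\psi^4\ge0$, and
\[
\tfrac14W'^2-W(3W+2V)=\nu\psi^6(4\nu+3\Delta+\Delta^2-3\nu\psi^2)>0 .
\]
So $w=H^2-W$ satisfies $dw/d\psi<\mathsf f(\psi,H^2)-\mathsf f(\psi,W)$. At
$\psi=\psi_*$ we have $w=\psi'^2/3>0$. Therefore $w$ stays positive as $\psi$
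decreases. For small $\psi$,
\[
\frac{dw}{d\psi}\le\frac{4w(3H^2+3W+2V)}{2\mathsf f(\psi,W)}
\le\Big(\frac3{\Delta\psi}+C\psi\Big)w ,
\]
whence $w\ge c\psi^{3/\Delta}$ with $c>0$. By \eqref{fried},
$\mathsf p^2-h_\psi^2=(3+o(1))w+O(\psi^6)$. Since $3/\Delta<6$, we conclude that
$\xi\ge c'\psi^{3/\Delta-1}\ge c''\zeta^{3-\Delta}$.
\end{proof}

For $\psi_0>0$ consider the solution with $a(0)=0$, $a'(0)=1$, $\psi(0)=\psi_0$
and $\psi'(0)=0$. It is obtained near $x=0$ by iterating
\[
\psi'=-\mu a^{-3}\int_0^xa^3\psi,\qquad
a'=\big(1+\tfrac13a^2(3+\psi'^2+\mu\psi^2)\big)^{1/2}.
\]
It depends continuously on $\psi_0$, and has $a=x+O(x^3)$ and $\psi'=O(x)$. It
lies in the invariant region, so $\alpha_0=\lim Z^{-\Delta}\psi>0$. Define the
continuous function $\beta(\psi_0)=(2\kappa)^{-1}\lim Z^{\Delta-3}\xi$.

\begin{Proposition}
There is $\psi_0>0$ with $\beta(\psi_0)=0$.
\end{Proposition}
\begin{proof}
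As $\psi_0\to0$, $a\to\sinh x$, and $\psi/\psi_0$ converges to the linear
solution ${}_2F_1(\frac\Delta2,\frac{3-\Delta}2;2;-a^2)$. The last term in
\eqref{xi} is $O(\psi_0Z^{2+\Delta})$ for $Z\le1$, so we may exchange the limits.
The connection formula \cite[\S15.8]{DLMF} gives
\[
\frac{\beta(\psi_0)}{\psi_0}\to
\frac{\Gamma(-\kappa)}{\Gamma(\frac\Delta2)\Gamma(\frac{1+\Delta}2)}<0 .
\]
Now let $\psi_0\to\infty$. We have $d\psi/d\log a=-\mathsf p$, and
$\mathsf p\le\min(\sqrt3,\Delta\psi_0a)$ by \eqref{fried} and $H\ge1/a$. Hence
$\psi\ge\psi_0-\Delta-\sqrt3\log_+(\psi_0a)$. At the point where $\psi=2\psi_*$
we therefore have $Z\to0$. Lemma \ref{flat}, compactness and the continuity of
$\mathfrak b$ show that $\beta(\psi_0)>0$ for large $\psi_0$. So $\beta$ has a
zero.
\end{proof}

\subsection{The spacetime and its data}
Fix such a $\psi_0$, so that $\xi=O(Z^{2+\Delta})$. Let
$\rho=\int_x^\infty Z\,dx$, which ranges over $(0,\infty)$, and let $u=t+\rho$,
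$v=t-\rho$. Then $\Omega=a$, $z=Z/\cosh t$, $Z_\rho=H$, and
\begin{gather*}
2z_u=\frac{H-Z\tanh t}{\cosh t}>0,\qquad
2z_v=-\frac{H+Z\tanh t}{\cosh t}<0,\qquad N=H^2-Z^2+z^2,\\
X=z^{-1}h_\psi\tanh t=O(\rho^\sigma),\qquad
Y=z^{-1}\xi H/Z=O(\rho^{1+\sigma}).
\end{gather*}
The second derivatives of $z$ are bounded near $\scri$, since
$H_\rho=(\psi'^2+Z^2)/Z$. By \eqref{fried}, $H^2-Z^2-e^{2h}=O(Z^{2+2\Delta})$, so
$M\to0$ at $\scri$. Thus \eqref{ansatz} is a weak solution with $F=0$ on every
$\T_\delta$, $\delta<\infty$. On $\scri$ we have $G=1/\cosh t$, so
\[
\tau=\arctan\sinh t,\qquad
\alpha=\alpha_0(\cosh t)^\Delta=\alpha_0(\cos\tau)^{-\Delta}.
\]

It remains to embed its data in black hole data. On $v=0$ we have $t=\rho$. As
$x\to0$, $\rho+\log x$ converges, so $z$ increases to a finite limit $z_H$. Along
this ray
\[
|p|=\frac{|\psi'|}{H-Z\tanh\rho}\le2H|\psi'|
\]
is bounded, so $\psi$ is a Lipschitz function of $z$ near $z_H$. The quantity
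$\Lambda=z^{-3}(3N-3z^2+2V)$ equals $z^{-3}\psi'^2$, and so vanishes at $z_H$.
For any continuation of the data, \eqref{N} gives
\[
D_u\Lambda=z^{-3}p\,(3Np-2\mu\psi).
\]
Continue with $p$ a small positive constant on a short interval, which makes
$\Lambda<0$, and with $p=0$ afterwards. Then $\psi$ and $\Lambda$ remain
constant, and $N=z^2-\frac23V+\frac13\Lambda z^3$ has a first zero. Ending the
ray there gives black hole data, which we put in the gauge $\bar z=u/2$.

By uniqueness, their development coincides with \eqref{ansatz} for $u<2z_H$.
Since $\alpha$ is unbounded there, $u_*=2z_H$ and $\tau_*=\pi/2$. \qed

\section{Well-posedness for the linear system}\label{sec:lin}

\begin{Proposition}\label{lin}
Let $\delta\le1$, $\bar P\in L^2(0,\delta)$ and $\|f\|_\F<\infty$. Then
\eqref{model} has exactly one solution with $\|U\|_\E<\infty$. It satisfies
\[
\|U\|_\E\le C(\kappa)\big(\|\bar P\|_{L^2}+\|f\|_\F\big),
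\]
and $Q^2\partial_u+P^2\partial_v$ has no flux.
\end{Proposition}
\begin{proof}
In terms of $X$ and $Y$ the equations are
\[
X_t=\rho^{-\sigma}(\rho^\sigma Y)_\rho+2f_+,\qquad
Y_t=\rho^\sigma(\rho^{-\sigma}X)_\rho+2f_- .
\]
Any two solutions satisfy
\begin{equation}\label{energy}
\partial_v(PP^*)+\partial_u(QQ^*)=\tfrac12(Xf^*_++Yf^*_-+X^*f_++Y^*f_-).
\end{equation}
Call a solution \emph{regular} if it is smooth and $\rho^{-\sigma}X$ and
$\rho^{-1-\sigma}Y$ extend smoothly to $\scri$. Then
$P^2-Q^2=XY=O(\rho^{2-2\kappa})$, so \eqref{energy} gives
\begin{equation}\label{fluxes}
\int_v^uP^2du'+\int_0^vQ^2dv'\le\|\bar P\|_{L^2}^2+\|f\|_\F\|U\|_w ,
\end{equation}
where $\|U\|_w$ denotes the sum of the last two terms of $\|U\|_\E$.

\emph{Step 1: smooth sources and zero data.} Let $f$ be smooth and compactly
supported in the open triangle. Take the Laplace transform in $t$, with
$\operatorname{Re}\lambda\ge1$. With $x=\lambda\rho$, the homogeneous system has
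the solutions
\[
(X_0,Y_0)=x^{1/2}\big(I_{-\kappa},I_{1-\kappa}\big)(x),\qquad
(X_\infty,Y_\infty)=x^{1/2}\big(K_\kappa,-K_{1-\kappa}\big)(x),
\]
and $Y_0X_\infty-X_0Y_\infty=1$. Put $s=\min(1,|x|)$. The standard expansions
\cite[\S\S10.25--10.40]{DLMF} give
\[
\frac{|X_0|}{s^\sigma}+\frac{|Y_0|}{s^{1+\sigma}}\le Ce^{\operatorname{Re}x},\qquad
\frac{|X_\infty|}{s^\sigma}+\frac{|Y_\infty|}{s^{-\sigma}}\le Ce^{-\operatorname{Re}x}.
\]
A solution of the transformed system is
\[
(\hat X,\hat Y)=2(X_\infty,Y_\infty)\int_0^\rho(X_0\hat f_+-Y_0\hat f_-)\,d\rho'
+2(X_0,Y_0)\int_\rho^\infty(X_\infty\hat f_+-Y_\infty\hat f_-)\,d\rho' .
\]
If $f$ is supported in $v\ge v_0>0$, this is holomorphic in $\lambda$ and, for
fixed $\rho$, is $O(|\lambda|^{-j}e^{-(\rho+v_0)\operatorname{Re}\lambda})$ for
all $j$. Its inverse transform therefore vanishes for $v<v_0$. Near $\rho=0$ it
is a multiple of $(X_0,Y_0)$, so the inverse transform is regular.

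Let $m(\rho)=\rho^{\min(0,\sigma)}$. For $\rho_1\le\rho_2\le1$ we have
$\rho_i\le s_i$ and $s_1\le s_2$. Evaluating the first factor at $\rho_1$ and the
second at $\rho_2$, we find
\begin{gather*}
|X_0X_\infty|\le Cm(\rho_1)m(\rho_2),\qquad |X_0Y_\infty|\le Cm(\rho_1),\\
|Y_0X_\infty|\le Cm(\rho_2),\qquad |Y_0Y_\infty|\le C .
\end{gather*}
Hence, for $\rho\le1$,
\[
m^{-1}|\hat X|+|\hat Y|\le C\int_0^1\big(m|\hat f_+|+|\hat f_-|\big)d\rho' .
\]
The exponents were chosen so that $\rho^{-\theta_1}m$ and $\rho^{-\theta_2}$ lie
in $L^2(0,1)$. The Cauchy--Schwarz inequality and Plancherel's theorem on
$\operatorname{Re}\lambda=1$ now give $\|U\|_w\le C\|f\|_\F$. By \eqref{fluxes},
$\|U\|_\E\le C\|f\|_\F$.

\emph{Step 2: duality.} The equations are invariant under
$(u,v,P,Q)\mapsto(\delta-v,\delta-u,Q,P)$, up to a corresponding change of $f$.
So for each smooth compactly supported $f^*$ there is a regular solution $U^*$
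which vanishes near $u=\delta$ and has $\|U^*\|_\E\le C\|f^*\|_\F$.

Let $U$ be any solution of \eqref{model} with $\|U\|_\E<\infty$. The field
$J=QQ^*\partial_u+PP^*\partial_v$ has $J^u-J^v=-\frac12(X^*Y+Y^*X)$. It has no
flux by \eqref{flux}, because $\rho^{-\sigma}X^*$ is Lipschitz and
$Y^*=O(\rho^{1+\sigma})$. Integrate \eqref{energy} against a cut-off vanishing
near $v=0$, and then remove the cut-off. The boundary term tends to
$\int\bar PP^*du$. Indeed, $P(\cdot,v)$ is bounded in $L^2$ and converges to
$\bar P$ away from $u=0$, while $P^*=O(\rho^\sigma)$ with $\sigma>-\frac12$. Thus
\[
\Big|\iint(Xf_+^*+Yf_-^*)\,du\,dv\Big|
\le C\big(\|\bar P\|_{L^2}+\|f\|_\F\big)\|f^*\|_\F ,
\]
that is, $\|U\|_w\le C(\|\bar P\|_{L^2}+\|f\|_\F)$. This proves uniqueness. With
\eqref{fluxes}, it proves the full estimate for regular solutions.

\emph{Step 3: density.} For $\bar P\in C_c^\infty(0,\delta)$, the pair
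$(\chi(v)\bar P(u),0)$, with $\chi$ a cut-off near $v=0$, is a regular solution
with data $\bar P$ and bounded source. Adding solutions from Step 1 shows that
the pairs $(\bar P,f)$ admitting a regular solution are dense. Existence and the
estimate follow by passing to the limit. Both flux conditions persist, since the
two vector fields and their divergences converge in $L^1$.
\end{proof}

\appendix
\section{The equations away from infinity}

The following is the usual characteristic existence theorem, at the regularity
needed above.

\begin{Lemma}\label{inner}
Let $0<v_0<u_2<u_0$. Suppose a solution is given on $[u_2,u_0]\times[0,v_0]$ with
the regularity of Definition \ref{weak}, and that the data on $v=0$ extend beyond
$u_0$. For small $\eta>0$ the solution extends uniquely, with the same
regularity, to $u\le u_0+\eta$. The map $u\mapsto\psi_v(u,\cdot)\in L^2$ is
continuous.
\end{Lemma}
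\begin{proof}
For $w=(\log r,\log\Omega,\psi)$, equations \eqref{req}--\eqref{weq} have the
form
\[
w_{uv}=\mathcal Q(w_u,w_v)+\mathcal G(w),
\]
where $\mathcal G$ is smooth and $\mathcal Q$ is bilinear and contains no
derivatives of $\Omega$. After a $C^1$ change of $v$ we may assume $\Omega=1$ on
$u=u_0$. On $v=0$, $\Omega$ is determined by \eqref{z} and is Lipschitz.

On a rectangle, let $\ell_1,\ell_2$ be the total variations of $w$ on the ingoing
and outgoing past sides. Then
\[
\|\mathcal Q(w_u,w_v)\|_{L^1}\le C(\ell_1+\|w_{uv}\|_{L^1})(\ell_2+\|w_{uv}\|_{L^1}).
\]
If the sides and $\ell_1,\ell_2$ are small, a contraction for $w_{uv}\in L^1$
gives a unique solution. Divide $[0,v_0]$ into finitely many intervals on which
$\ell_2$ is small, and solve successively. At each stage $\ell_1\to0$ as
$\eta\to0$, so one $\eta$ suffices.

The equation is linear in each of $w_u$ and $w_v$. Gronwall's inequality
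therefore bounds $w_u$, and gives $|w_v|+|w_{uv}|\le C(1+|w_v(u_0,v)|)$. The right
side is in $L^2$. By \eqref{req}, $r\in C^1$, $r_{uu}$ is bounded and $r_{vv}$ is
integrable. Equations \eqref{req}--\eqref{weq} imply
\[
\partial_v\Big[r\big(r_{uu}-2r_u(\log\Omega)_u+r\psi_u^2\big)\Big]=0 ,
\]
and the same with $u$ and $v$ exchanged. So \eqref{ray} propagates. Finally,
$r_u<0<r_v$ for small $\eta$ by continuity.
\end{proof}

\end{document}
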